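# The exact order of monotone schemes for convex Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monotone schemes for eikonal and other convex Hamilton–Jacobi equations are observed to be roughly first-order accurate, but the general maximum-norm estimate has remained the $O(h^{1/2})$ of Crandall and Lions. We determine the true order. If the underlying metric is $C^s$ in position and $C^m$ in direction, with $0<s\le m$ and $1\le m\le2$, the error is $O(h^{sm/(s+m)})$, with a factor $\log(1/h)$ exactly when $s=m=2$. Thus fast marching and the Hopf–Lax finite element method converge like $h\log(1/h)$ in smooth media and like $h^{2/3}$ in Lipschitz media. The bounds hold on unstructured meshes and allow arbitrary singularities of the solution. No monotone scheme with a bounded stencil on a lattice can improve any of them. For smooth data the error is $O(h)$ in every $L^q$, $q<\infty$. We also obtain the improved rates for evolution equations.

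## 1. Introduction

Bornemann and Rasch [BR] discretized the Dirichlet problem for a convex equation $H(x,\nabla u)=0$ on unstructured triangulations by a local Hopf–Lax formula. Their scheme contains the discretizations behind the fast marching method [RT, KS]. They proved convergence, without a rate. We find the order of accuracy of this scheme and of monotone schemes in general.

### Previous results

- Crandall and Lions [CL] and Souganidis [So] proved the maximum-norm rate $h^{1/2}$ for monotone schemes. The same rate was proved for static eikonal-type equations in [DE], for the ordered upwind method in [SMK], and for Riemannian fast marching in [M2].
- The rate $h\log(1/h)$ is known for the distance from a point in a constant metric on a Cartesian grid [Z, M1]. There the solution is explicit and convex.
- Semiconcavity gives first-order estimates for discretization in time alone [CDI]. Akian and Liu [AL] give a first-order estimate for a particular fully discrete scheme, under additional regularity assumptions on the dynamics and the target.
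- For evolution problems with semiconcave data, order one is known in $L^1$ [LT, BC]. Basti and Camilli [BC] deduce the order $\frac12+\frac1{2q}$ in $L^q$ by interpolation with the Crandall–Lions bound.
- For vanishing viscosity with smooth, uniformly convex $H$, Chaintron and Daudin [CD] and Cirant and Goffi [CG] proved the rate $\varepsilon\log(1/\varepsilon)$, using estimates for an adjoint Fokker–Planck equation. The question of an improved rate for monotone schemes is raised in [CD, §1.4].

### New results

Theorem 1 is an upper bound for all monotone consistent schemes. Theorem 2 is a matching lower bound for all such schemes on a lattice. Together they give the following orders.

| Problem | Exact worst-case order |
|---|---|
| $C^{1,1}$ slowness or Riemannian metric; smooth uniformly convex $H$ | $h\log(1/h)$ |
| Lipschitz slowness or Riemannian metric | $h^{2/3}$ |
| $C^s$ slowness or Riemannian metric, $0<s<2$ | $h^{2s/(2+s)}$ |
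| Finsler metric of class $(s,m)\ne(2,2)$ | $h^{sm/(s+m)}$ |

The classical exponent $1/2$ is the case $s=m=1$. Theorem 3 shows that for smooth data the logarithm is confined to the vicinity of the cut locus, and gives order one in every $L^q$. Section 7 applies Theorem 1 to the scheme of [BR], to finite differences, and to the evolution schemes of [CL].

### Method

The main difficulty is to bound the numerical solution from below, because $u$ has concave kinks. We do not regularize $u$. To estimate the error at one point $x_0$, we use the subsolution $u(x_0)-d(\cdot,x_0)$, where $d$ is the optical distance. It lies below $u$, touches $u$ at $x_0$, and is semiconvex away from $x_0$. For a smooth metric its one-sided truncation error at distance $t$ is $O(h/t)$, which integrates to $h\log(1/h)$. For a rough metric we first smooth the metric, on a scale that depends on the distance to $x_0$.

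Two ingredients are classical: proving semiconcavity by moving the end of a minimizing path [CS], and pairing forward and backward distance functions, as in Fathi's weak KAM theory.

## 2. Setting and main theorems

Throughout, $0<h\le1/2$, and $C,c$ denote positive constants independent of $h$.

### The equation

A *metric* is a continuous function $F:\mathbb R^n\times\mathbb R^n\to\mathbb R$ that is convex and positively homogeneous in its second argument and satisfies
$$\lambda^{-1}|v|\le F(x,v)\le\lambda|v|.$$
It need not be symmetric. Its dual is $F^*(x,p)=\max_{v\ne0}p\cdot v/F(x,v)$. Let $d(y,x)$ be the minimum of $\int F(\xi,\xi')\,dt$ over Lipschitz paths from $y$ to $x$.

Let $\Gamma\subset\mathbb R^n$ be closed and nonempty. Let $g:\Gamma\to\mathbb R$ be bounded and compatible:
$$g(x)-g(y)\le d(y,x)\qquad(x,y\in\Gamma).\tag{2.1}$$
Then
$$u(x)=\min_{y\in\Gamma}\big(g(y)+d(y,x)\big)\tag{2.2}$$
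is the viscosity solution of $F^*(x,\nabla u)=1$ off $\Gamma$, with $u=g$ on $\Gamma$ [L]. It satisfies $u(x)\le u(z)+d(z,x)$ for all $x,z$.

Condition (2.1) holds for $g=0$. It also holds if $F\ge\rho_*|v|$ and $g$ is $\rho_*$-Lipschitz; the hypothesis (H5′) of [BR] requires a smaller Lipschitz constant than this.

This form covers convex Hamiltonians. Suppose $H(x,\cdot)$ is convex, $H(x,0)\le-c_0<0$, and $F(x,\cdot)$ is the support function of $Z(x)=\{p:H(x,p)\le0\}$. Convexity along the ray through $p$ gives, for $\eta\ge0$,
$$H(x,p)\le\eta\ \Rightarrow\ F^*(x,p)\le1+\frac{\eta}{c_0},\qquad H(x,p)\ge-\eta\ \Rightarrow\ F^*(x,p)\ge1-\frac{\eta}{c_0}.\tag{2.3}$$

### Regularity classes

Let $1\le m\le2$ and $0<s\le m$. A metric is *of class $(s,m)$*, with constant $M$, if for every $x$ and every unit vector $v$ there is an affine function $P$ such that
$$|F(x+y,v+w)-P(y,w)|\le M(|y|^s+|w|^m)\qquad(|y|\le1,\ |w|\le\tfrac12).\tag{2.4}$$
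The coefficients of $P$ are then bounded in terms of $\lambda$ and $M$.

A Riemannian metric whose coefficients are bounded in $C^s$ is of class $(s,2)$. Here $C^1$ may be read as Lipschitz and $C^2$ as $C^{1,1}$. Lemma 6 treats uniformly convex Hamiltonians. Put
$$\gamma=\frac{sm}{s+m},\qquad r(h)=\begin{cases}h\log(1/h),&s=m=2,\\ h^\gamma,&\text{otherwise.}\end{cases}$$

### Discrete solutions

We use only the following properties of a numerical solution.

**Definition.** Let $X\subset\mathbb R^n$ be closed (the nodes), and let $X^\circ\subset X$ (the nodes where the scheme is imposed). Let $\varepsilon\ge0$ and $K\ge1$. A continuous $U:X\to\mathbb R$ is an *$(h,\varepsilon)$-solution with constant $K$* if conditions (S+), (S−) and (B) below hold.

The first two conditions concern every $x\in X^\circ$, $p\in\mathbb R^n$ and $\Lambda\ge0$.

**(S+)** If $U(y)\le U(x)+p\cdot(y-x)+\Lambda|y-x|^2$ for all $y\in X$ with $|y-x|\le h$, then $F^*(x,p)\le1+\varepsilon+Kh\Lambda$.

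**(S−)** If $U(y)\ge U(x)+p\cdot(y-x)-\Lambda|y-x|^2$ for all such $y$, then $F^*(x,p)\ge1-\varepsilon-Kh\Lambda$.

**(B)** We have $|g|\le K$ on $\Gamma$, $|U|+\operatorname{dist}(\cdot,\Gamma)\le K$ on $X$, and
$$|U-u|\le Kh\ \text{ on }X\setminus X^\circ,\qquad U\le u+K\big(h+\operatorname{dist}(\cdot,\Gamma)\big)\ \text{ on }X.$$

Conditions (S±) express monotonicity and consistency for stencils of radius $h$. The number $\varepsilon$ accounts for sampling of the coefficients or an inexact solve, and is zero for the standard schemes. Condition (B) says that the boundary data are attained.

**Theorem 1 (upper bound).** If $F$ is of class $(s,m)$, every $(h,\varepsilon)$-solution satisfies
$$\sup_X|U-u|\le C\big(r(h)+\varepsilon\big),$$
where $C$ depends only on $n,s,m,\lambda,M,K$.

**Theorem 2 (order barrier).** Let $n\ge2$. For every class $(s,m)$ there are a metric of that class and a closed set $\Gamma$ with bounded complement such that the following holds with $g=0$. For all $N,K\ge1$ there are $c,h_0>0$ such that, if $h\le h_0$, $X=(h/N)\mathbb Z^n$, and $U:X\to\mathbb R$ satisfies (S±) with $\varepsilon=Kh^{\min(s,1)}$ at all nodes with $\operatorname{dist}(x,\Gamma)\ge1/4$, then
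$$\sup_X|U-u|\ge c\,r(h).$$
For $s=m$ the metric can be taken independent of $x$. For $s=m=2$ one can take the problem $|\nabla u|=1$ in the unit ball.

Thus regularity in $x$ beyond $C^m$ does not help. The logarithm occurs even for analytic data without point sources.

**Theorem 3 (first order in $L^q$).** Let $\Omega$ be a bounded smooth domain, $\Gamma=\mathbb R^n\setminus\Omega$ and $g=0$. Let $F$ be smooth for $v\ne0$, with bounded derivatives on $|v|=1$, and let $\nabla_v^2(F^2)$ be uniformly positive definite. Let $U$ be an $(h,Kh)$-solution with constant $K$, where $X^\circ\subset\Omega$ and $X$ lies within distance $Kh$ of $\Omega$. Put
$$\operatorname{err}(x)=\sup\{|U(y)-u(y)|:y\in X,\ |y-x|\le Kh\},$$
with $\sup\emptyset=0$. Then $U\le u+Ch$ on $X$, and
$$\|\operatorname{err}\|_{L^q(\Omega)}\le Cqh\qquad(1\le q<\infty),$$
with $C$ independent of $h$ and $q$.

## 3. A regularized distance function

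For $t\ge0$ put
$$\vartheta(t)=h^\gamma+\Big(\frac h{t+h}\Big)^{m/2}.$$
This function is decreasing, and $\vartheta(t/L)\le L\vartheta(t)$ for $L\ge1$. Since $\gamma\le m/2\le1$,
$$\frac h{t+h}\le\vartheta(t),\qquad|\vartheta'(t)|\le\frac{\vartheta(t)}{t+h},\qquad\int_0^T\vartheta\le C_T\,r(h).\tag{3.1}$$

**Lemma 4.** Let $F$ be of class $(s,m)$. There is $C_1\ge32\lambda$ with the following property. For small $h$ and every $x_0$ there is a $2\lambda$-Lipschitz function $D$, with $D(x_0)=0$ and $D(x)\ge|x-x_0|/\lambda$, such that:

(a) $|D(x)-d(x_0,x)|\le C_T\,r(h)$ whenever $|x-x_0|\le T$.

(b) If $t=D(x)\ge C_1h$, there is $p$ with $|F^*(x,p)-1|\le C_1\vartheta(t)$ and
$$D(x+z)\le D(x)+p\cdot z+C_1\frac{\vartheta(t)}h|z|^2\qquad(|z|\le h).$$

If $s=m=2$ and $F$ is as in Theorem 3, one can take $D=d(x_0,\cdot)$.

*Proof.* Take $x_0=0$.

**Step 1: scales.** Let $\tau_0=h^{(m-s)/(m+s)}$, and define
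$$\frac1{\tau(x)}=\frac1{\tau_0}+\frac1{\sqrt{|x|^2+h^2}},\qquad\delta=\sqrt{h\tau},\qquad\sigma=\sqrt{h/\tau},\qquad\theta=\sigma^m.$$
Then $h/2\le\tau\le\tau_0\le1$, $|\nabla\tau|\le1$ and $|\nabla^2\tau|\le C/\tau$. Moreover,
$$\delta\sigma=h,\qquad\delta=\sigma\tau,\qquad\sigma\le\sqrt2,\qquad\delta^s\le\theta,\qquad\theta(x)\le C\vartheta(|x|).\tag{3.2}$$
The fourth relation would be an equality for $\tau=\tau_0$. It follows because $\delta$ increases and $\sigma$ decreases with $\tau$.

**Step 2: smoothing.** Let $\rho$ be a smooth even probability density supported in $B_{1/8}$. Set
$$G(x,v)=\iint F\big(x+\delta(x)y,\ v+\sigma(x)|v|w\big)\rho(y)\rho(w)\,dy\,dw.$$
If $\sigma(x)|v|$ is replaced by a real variable $b$, the integral is jointly convex in $(v,b)$ and even in $b$. It is therefore nondecreasing in $b\ge0$. Hence $G$ is convex in $v$. It is positively homogeneous, and $|v|/\lambda\le G\le2\lambda|v|$.

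We claim that, for $1/2\le|v|\le2$,
$$|G-F|\le C\theta,\qquad|G_{xx}|\le\frac{C\theta}{h\tau},\qquad|G_{xv}|\le\frac{C\theta}h,\qquad|G_{vv}|\le\frac{C\theta\tau}h.\tag{3.3}$$
Write $G(x,v)=|v|\,G_0(x,v/|v|)$, where
$$G_0(x,v)=h^{-n}\iint F(x',v')\,\rho\Big(\frac{x'-x}{\delta(x)}\Big)\rho\Big(\frac{v'-v}{\sigma(x)}\Big)dx'\,dv'.$$
This averaging operator reproduces affine functions. Each $v$-derivative of its kernel costs a factor $C/\sigma$. Each $x$-derivative costs a factor $C(1/\delta+1/\tau)\le C/\delta$.

Fix $(\bar x,\bar v)$ with $|\bar v|=1$. Let $P$ be the affine function from (2.4), regarded as a function of $(x,v)$. On the support of the kernel centered at $(\bar x,\bar v)$ we have $|F-P|\le M(\delta^s+\sigma^m)\le2M\theta$. So, at $(\bar x,\bar v)$,
$$|\nabla_x^i\nabla_v^j(G_0-P)|\le C\theta\,\delta^{-i}\sigma^{-j}\qquad(i+j\le2).$$
By the chain rule, $|G-F|\le C\theta$ at this point, and
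$$|G_{xx}|\le\frac{C\theta}{\delta^2},\qquad|G_{xv}|\le C\Big(1+\frac\theta\delta+\frac\theta{\delta\sigma}\Big),\qquad|G_{vv}|\le C\Big(1+\frac\theta\sigma+\frac\theta{\sigma^2}\Big).$$
In each bracket the last term dominates up to a constant, because $\sigma\le\sqrt2$ and $\theta\ge\sigma^2/2\ge h/2$. Homogeneity now gives (3.3).

In the smooth case of the last assertion, (3.3) holds with $G=F$, since then $\theta=h/\tau$ and $\tau\le1$.

Let $D(x)$ be the $G$-distance from $0$ to $x$. It is $2\lambda$-Lipschitz and at least $|x|/\lambda$.

**Step 3: proof of (a).** Take a minimizing path $\xi$ from $0$ to $x$ for either $F$ or $G$, parametrized by Euclidean arclength. Its initial pieces are minimizing, so $t\le2\lambda^2|\xi(t)|$. By (3.2) and (3.3), its $F$-length and $G$-length differ by at most
$$C\int\theta(\xi(t))\,dt\le C\int_0^{2\lambda^2T}\vartheta\le C_T\,r(h).$$
Applying this to both minimizing paths proves (a).

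**Step 4: proof of (b).** Suppose $D(x)\ge32\lambda h$. Then $|x|\ge16h$. Also $\tau_0\ge16h$ for small $h$, so $\tau(x)\ge8h$. Put $a=\tau(x)/4$. Then $2h\le a\le|x|$.

Let $\xi:[-a,0]\to\mathbb R^n$ be the last piece of a $G$-minimizing path from $0$ to $x$, with $|\xi'|=1$. For $|z|\le h$ put
$$\Phi(z)=\int_{-a}^0G\Big(\xi(t)+\Big(1+\frac ta\Big)z,\ \xi'(t)+\frac za\Big)dt.$$
The perturbed piece joins $\xi(-a)$ to $x+z$. Hence $D(x+z)-D(x)\le\Phi(z)-\Phi(0)$.

The perturbed piece has speed in $[\frac12,\frac32]$. It stays within distance $\tau(x)/2$ of $x$, where $\tau$ and $\theta$ are comparable to their values at $x$. By (3.3),
$$|\nabla^2\Phi|\le Ca\,\frac{\theta(x)}h\Big(\frac1{\tau(x)}+\frac1a+\frac{\tau(x)}{a^2}\Big)\le C\frac{\theta(x)}h.$$
Since $\theta(x)\le C\vartheta(D(x))$, this gives the quadratic bound with $p=\nabla\Phi(0)$.

It remains to estimate $F^*(x,p)$. By the Euler–Lagrange equation in integrated form, $G_v(\xi,\xi')$ agrees almost everywhere with a Lipschitz function $Q$ satisfying $Q'=G_x(\xi,\xi')$. Therefore
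$$p=\int_{-a}^0\frac d{dt}\Big[\Big(1+\frac ta\Big)Q(t)\Big]dt=Q(0).$$
Convexity and homogeneity give $G^*(y,G_v(y,v))=1$ for $v\ne0$. So $G^*(\xi,Q)=1$ almost everywhere, and $G^*(x,p)=1$ by continuity. Finally, (3.3) shows that $F/G$ and $G/F$ are at most $1+C\theta$. The same then holds for the duals, and $|F^*(x,p)-1|\le C\theta(x)$. ∎

The reversed metric $\check F(x,v)=F(x,-v)$ is also of class $(s,m)$, and $\check F^*(x,p)=F^*(x,-p)$. Applied to $\check F$, Lemma 4 approximates $d(\cdot,x_0)$.

## 4. Proof of Theorem 1

Since $U$ and $u$ are bounded on $X$, we may assume that $\varepsilon\le1/4$ and that $h$ is small. Choose constants in the following order:

1. $C_2=2C_1+2K(C_1+4\lambda^2)$.
2. $R_0\ge C_1$ such that $C_2\vartheta(R_0h)\le1/2$ for all small $h$.
3. $A=\max(2C_2,\ R_0+2\lambda+1)$.
4. $R\ge R_0$ such that $A\vartheta(Rh)\le1/4$ for all small $h$.

Define
$$\omega=\varepsilon+A\vartheta,\qquad f_+(t)=\int_0^t(1+\omega),\qquad f_-(t)=\int_0^t(1-\omega)_+.$$
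By (3.1), $f_-=0$ on $[0,(R_0+2\lambda)h]$. Also $\omega\le1/2$ on $[Rh,\infty)$. Thus
$$f_\pm(t)\ge t/2-C\quad(t\ge0),\qquad|f_\pm(t)-t|\le C_T\big(r(h)+\varepsilon\big)\quad(0\le t\le T).\tag{4.1}$$
The function $f_+$ is increasing and concave. The derivative $f_-'$ is Lipschitz with values in $[0,1]$. Since $A\vartheta<1$ wherever $f_-''\ne0$, (3.1) gives a bound independent of $A$:
$$0\le f_-''(t)\le\frac1{t+h}\quad\text{a.e.}\tag{4.2}$$

**Lemma 5.** Let $x_0\in\mathbb R^n$ be arbitrary.

(i) If $D$ is given by Lemma 4 for $F$, then $U-f_+(D)$ cannot attain its maximum over $X$ at a point $z\in X^\circ$ with $D(z)\ge Rh$.

(ii) If $D$ is given by Lemma 4 for $\check F$, then $U+f_-(D)$ cannot attain its minimum over $X$ at a point $z\in X^\circ$.

*Proof.* Suppose that such a point $z$ exists. Write $t=D(z)$, $\vartheta=\vartheta(t)$ and $\omega=\omega(t)$. Below, $\zeta$ ranges over vectors with $|\zeta|\le h$ and $z+\zeta\in X$.

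(i) Concavity of $f_+$ and Lemma 4(b) give
$$U(z+\zeta)-U(z)\le(1+\omega)\Big(p\cdot\zeta+C_1\frac\vartheta h|\zeta|^2\Big).$$
Since $\omega\le1$, (S+) gives $(1+\omega)(1-C_1\vartheta)\le1+\varepsilon+2KC_1\vartheta$. Hence $\omega\le\varepsilon+C_2\vartheta$, which contradicts $A>C_2$.

(ii) If $t\le R_0h$, then $f_-(D)$ vanishes within distance $h$ of $z$. Condition (S−) with $p=0$ and $\Lambda=0$ gives $0\ge1-\varepsilon$, which is false.

If $t>R_0h$, then $D(z+\zeta)\ge t/2$. By (4.2) and (3.1), $f_-''\le2\vartheta/h$ between $t$ and $D(z+\zeta)$. Taylor's formula and Lemma 4(b) give
$$U(z)-U(z+\zeta)\le f_-(D(z+\zeta))-f_-(t)\le f_-'(t)\,p\cdot\zeta+(C_1+4\lambda^2)\frac\vartheta h|\zeta|^2,$$
where $F^*(z,-p)\le1+C_1\vartheta$. By (S−),
$$1-\varepsilon-K(C_1+4\lambda^2)\vartheta\le f_-'(t)F^*(z,-p)\le(1-\omega)_++C_1\vartheta.$$
Thus $\min(1,\omega)\le\varepsilon+C_2\vartheta$. The right side is at most $3/4$ and is less than $\omega$, a contradiction. ∎

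Now fix $x\in X$. The extrema used below exist because $X$ is closed, $U$ is bounded and continuous, and $f_\pm(D)$ tends to infinity at infinity.

**Lower bound.** Take $D$ for $\check F$ with $x_0=x$. Let $z$ minimize $U+f_-(D)$ over $X$. Then $U(z)+f_-(D(z))\le U(x)$, so $|z-x|\le C$ by (4.1). By Lemma 5(ii), $z\notin X^\circ$. Using (B), (4.1) and Lemma 4(a), we obtain
$$U(x)\ge u(z)+d(z,x)-C\big(r(h)+\varepsilon\big)\ge u(x)-C\big(r(h)+\varepsilon\big).$$

**Upper bound.** Choose $y\in\Gamma$ with $u(x)=g(y)+d(y,x)$. By (B), $|x-y|\le C$. Take $D$ for $F$ with $x_0=y$, and let $z$ maximize $U-f_+(D)$ over $X$. Comparison with the value at $x$ gives $|z-y|\le C$.

By Lemma 5(i), either $z\notin X^\circ$ or $\operatorname{dist}(z,\Gamma)\le\lambda Rh$. In both cases (B) gives
$$U(z)\le u(z)+Ch\le g(y)+d(y,z)+Ch.$$
Therefore
$$U(x)\le U(z)-f_+(D(z))+f_+(D(x))\le g(y)+d(y,x)+C\big(r(h)+\varepsilon\big).$$
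This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Fix a unit vector $e$ that is not parallel to any nonzero integer vector. Call $\zeta\in X$ an *offset* if $0<|\zeta|\le h$. The vectors $\zeta/h$ form a finite set that depends only on $N$. So there are $c_*>0$ and a neighborhood $\mathcal N$ of $e$ in the unit sphere such that
$$|\zeta-(\zeta\cdot\nu)\nu|\ge c_*h\qquad\text{for every offset }\zeta\text{ and every }\nu\in\mathcal N.\tag{5.1}$$
This forces numerical diffusion across rays with direction near $e$.

### The case $s=m=2$

Take $F=|v|$ and $\Gamma=\{|x|\ge1\}$, so that $u=1-|x|$ in the unit ball. Put $L=\log(1/h)$. Fix a smooth function $\chi$ with values in $[0,1]$, compactly supported in $(\frac18,\frac38)\times\mathcal N$, with $\chi(\frac14,e)=1$. For a small constant $\alpha\in(0,1)$ set
$$b(x)=\alpha hL\,\chi\Big(\frac{\log(1/|x|)}L,\frac x{|x|}\Big),\qquad\varphi=u-b.$$
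The support of $b$ lies in $h^{3/8}<|x|<h^{1/8}$. With $\varrho=|x|$,
$$|\partial_\varrho b|\le C\alpha h/\varrho,\qquad|\nabla b|\le ChL/\varrho,\qquad|\nabla^2b|\le ChL/\varrho^2.$$

Suppose $|U-u|\le\alpha hL/4$ on $X$. For small $h$, we have $U-\varphi\ge\alpha hL/2$ at the node nearest to $h^{1/4}e$. Where $b=0$, we have $U-\varphi\le\alpha hL/4$. So $U-\varphi$ attains its maximum at a node $z$ with $b(z)>0$.

Put $\varrho=|z|$ and $p=\nabla\varphi(z)$. Then $1-C\alpha h/\varrho\le|p|\le2$. By (5.1) there is $c_1>0$ such that every offset satisfies
$$|z+\zeta|\ge\varrho+\frac z\varrho\cdot\zeta+c_1\frac{h^2}\varrho.$$
The Taylor remainder of $b$ is $O(h^3L/\varrho^2)=o(h^2/\varrho)$. Hence
$$U(z+\zeta)-U(z)\le p\cdot\zeta-\frac{c_1h^2}{2\varrho}\le p'\cdot\zeta,\qquad p'=\Big(1+\frac{c_1h}{4\varrho}\Big)p.$$
Condition (S+) with $\Lambda=0$ gives $|p'|\le1+Kh$. But $|p'|\ge1+c_1h/(8\varrho)$ if $\alpha$ is small, and $\varrho<h^{1/8}$. This is a contradiction for small $h$.

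### The case $(s,m)\ne(2,2)$

Write $x=x_\parallel e+x_\perp$ with $x_\perp\perp e$. Define
$$\|v\|=(|v_\parallel|^m+|v_\perp|^m)^{1/m},\qquad W(x)=\frac{|x_\perp|^s}{1+|x_\perp|^s},\qquad F(x,v)=(1+W(x))\|v\|.$$
The two factors of $F$ have affine approximations with errors $O(|y|^s)$ and $O(|w|^m)$. Since $|y||w|\le|y|^s+|w|^m$ in the range of (2.4), $F$ is of class $(s,m)$. Its dual is $\|p\|_*/(1+W)$, where $\|\cdot\|_*$ is the analogous norm with the conjugate exponent $m'\in[2,\infty]$.

Take $\Gamma=\{0\}\cup\{|x|\ge5\}$. On the ball $B=B(e,\frac12)$ we have $u(x)\ge\|x\|$ and $\|x\|\le3$. Also $u(e)=1$. Put
$$\delta=h^{m/(s+m)},\qquad\sigma=h/\delta,\qquad E=h^\gamma=\delta^s=\sigma^m.$$
Since $\gamma<\min(s,1)$, both $h$ and $\varepsilon$ are $o(E)$.

Let $b>0$ be a small constant, and put $\alpha=b^{3/2}$. Below, $C$ and $c$ are independent of $b$, and $h$ is small depending on $b$. Fix a smooth $\chi$ with values in $[0,1]$, supported in $B(e,\frac14)$, with $\chi(e)=1$. Set
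$$\varphi_0(x)=x_\parallel+b\sigma^{m-1}\Big(\sqrt{\delta^2+|x_\perp|^2}-\delta\Big),\qquad\varphi=\varphi_0+\alpha E\chi.$$
The function $\varphi_0$ is convex, and $\|\nabla\varphi_0\|_*\le1+b^2E$. For $m>1$ this follows from $(b\sigma^{m-1})^{m'}=b^{m'}E$. For $m=1$ the dual norm equals $1$. Since $\varphi_0(0)=0$, we get $\varphi_0\le u+3b^2E$ on $B$.

Suppose $|U-u|\le\alpha E/4$ on $X$. At nodes of $B$ where $\chi=0$,
$$U-\varphi\ge-\alpha E/4-3b^2E\ge-\alpha E/2.$$
At the node nearest to $e$,
$$U-\varphi\le-3\alpha E/4+Ch<-\alpha E/2.$$
So $U-\varphi$ attains its minimum over $X\cap B$ at a node $z\in B(e,\frac14)$. The vector $p=\nabla\varphi(z)$ satisfies $\|p\|_*\le1+C\alpha E$ and $|p|\le2$.

*Case 1: $|z_\perp|\ge\delta$.* Then $W(z)\ge E/2$. By convexity of $\varphi_0$, (S−) applies with $\Lambda=CE$. It gives
$$1-o(E)\le F^*(z,p)\le\frac{1+C\alpha E}{1+E/2},$$
which is false for small $b$ and $h$.

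*Case 2: $|z_\perp|<\delta$.* For $|x_\perp|\le2\delta$, the Hessian of $\sqrt{\delta^2+|x_\perp|^2}$ in the variable $x_\perp$ is at least $(12\delta)^{-1}I$. Also $h\le\delta$ and $\sigma^{m-1}h^2/\delta=Eh$. By (5.1), there is $c_2>0$ such that every offset satisfies
$$U(z+\zeta)-U(z)\ge p\cdot\zeta+\frac{c_*^2}{24}bEh-CEh^2\ge p\cdot\zeta+2c_2bEh\ge(1-c_2bE)\,p\cdot\zeta.$$
Condition (S−) with $\Lambda=0$ gives
$$1-o(E)\le(1-c_2bE)(1+Cb^{3/2}E),$$
which is again false for small $b$ and $h$.

Finally, let $s=m<2$ and take $W=0$ instead. Then $\sigma=\delta$, and $u=\|x\|\ge x_\parallel+c|x_\perp|^m$ on $B$. If $|x_\perp|\ge\delta$, then $\varphi_0\le x_\parallel+b|x_\perp|^m$, so $U-\varphi\ge(c-b-2\alpha)E>0$. Thus Case 1 cannot occur. Case 2 did not use $W$. ∎

## 6. Proof of Theorem 3

We may assume that $h$ is small. Here $s=m=2$, so $\omega(t)\le Ch(1+1/(t+h))$. Lemma 5 applies with exact distance functions.

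For $y\in\partial\Omega$, let $\operatorname{Exp}(y,t)$ be the geodesic of unit $F$-speed that leaves $y$ at time $0$ in the inner $F$-normal direction. We use three standard facts.

- The map $\operatorname{Exp}$ is smooth.
- Every shortest path from $\Gamma$ to a point of $\Omega$ is such a geodesic.
- There is $\ell_0>0$ such that, for every $y$, the point $y_1=\operatorname{Exp}(y,-\ell_0)$ satisfies $d(y_1,y)=\ell_0=\min_{\overline\Omega}d(y_1,\cdot)$. This is the tubular neighborhood theorem.

**Upper bound.** At nodes outside $\Omega$ the bound follows from (B). Let $x\in X\cap\Omega$, and choose $y\in\partial\Omega$ with $u(x)=d(y,x)$. Put $D=d(y_1,\cdot)$. Then $D(x)\le\ell_0+u(x)$. Every path from $y_1$ into $\Omega$ crosses $\partial\Omega$, so $D\ge\ell_0+u-Ch$ on $X$.

In particular, $D\ge\ell_0/2\ge Rh$ on $X$. By Lemma 5(i), a maximizer $z$ of $U-f_+(D)$ lies outside $X^\circ$. The function $f_+(t)-t$ varies by at most $Ch$ over the range of $D$ on $X$. Hence
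$$U(x)\le U(z)-D(z)+D(x)+Ch\le u(x)+Ch.$$

**Lower bound.** Let $T(y)$ be the largest $t$ with $u(\operatorname{Exp}(y,t))=t$. This cut time is bounded and upper semicontinuous. Every point of $\Omega$ has the form $x=\operatorname{Exp}(y,t)$ with $0<t\le T(y)$. Put
$$x_1=\operatorname{Exp}(y,T(y)),\qquad\ell=T(y)-t,\qquad D=d(\cdot,x_1).$$
Then $D(x)=\ell$ and $u(x_1)=u(x)+\ell$.

Let $x'\in X$ with $|x'-x|\le Kh$. Let $z$ minimize $U+f_-(D)$ over $X$. By Lemma 5(ii), $z\notin X^\circ$. Also
$$u(z)+D(z)\ge u(x_1)\ge u(x')+D(x')-Ch.$$
The derivative of $t-f_-(t)$ lies in $[0,\omega]$, and $D\le C$ on $X$. Therefore
$$U(x')\ge U(z)+f_-(D(z))-f_-(D(x'))\ge u(x')-Ch-\int_{D(x')}^C\omega.$$
Since $D(x')+h\ge c\ell$, the two bounds give the pointwise estimate
$$\operatorname{err}\big(\operatorname{Exp}(y,t)\big)\le Ch\log\Big(2+\frac1{T(y)-t}\Big).$$
The Jacobian of $\operatorname{Exp}$ is bounded for bounded $t$. The area formula yields
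$$\int_\Omega\operatorname{err}^q\le(Ch)^q\int_{\partial\Omega}\int_0^{T(y)}\log^q(2+1/\ell)\,d\ell\,dy\le(Cqh)^q.\qquad∎$$

## 7. Application to concrete schemes

### 7.1 Uniformly convex Hamiltonians

**Lemma 6.** Let $H$ be convex in $p$ and uniformly bounded for bounded $p$. Suppose that $H(x,0)\le-c_0$, that the sets $Z(x)$ are uniformly bounded, and that
$$H\Big(x,\frac{p+q}2\Big)\le-c_0|p-q|^2\qquad(p,q\in Z(x)).\tag{7.1}$$

(a) If $H$ is $s$-Hölder in $x$, uniformly for bounded $p$, with $s\le1$, then $F$ is of class $(s,2)$.

(b) Suppose $H=H_0+J(p)$, where $J$ is a seminorm and $H_0\in C^2$ has derivatives up to order two uniformly bounded for bounded $p$. Then $F$ is of class $(2,2)$.

Uniform convexity of $H$ implies (7.1). The term $J$ is needed only in §7.4.

*Proof.* A bounded convex function is locally Lipschitz, so $H$ is uniformly Lipschitz in $p$ on bounded sets. In particular, $Z(x)$ contains a fixed ball about $0$.

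Let $|v|=1$, and let $p\in\partial Z(x)$ maximize $p\cdot v$. By (7.1), $\frac{p+q}2+c|p-q|^2v\in Z(x)$ for all $q\in Z(x)$. Hence
$$q\cdot v\le p\cdot v-2c|p-q|^2.\tag{7.2}$$
It follows that $0\le F(x,v+w)-p\cdot(v+w)\le C|w|^2$.

(a) By (2.3), $Z(x)\subset(1+C|y|^s)Z(x+y)$, and the same holds with the two points exchanged. So $F$ is $s$-Hölder in $x$, and (2.4) follows.

(b) For $q\in\partial Z(x)$ and small $y$, let $t(y,q)>0$ solve
$$H_0(x+y,tq)+tJ(q)=0.$$
By convexity, the $t$-derivative of the left side at $(y,t)=(0,1)$ is at least $c_0$. The implicit function theorem gives
$$t(y,q)=1+a(q)\cdot y+O(|y|^2),\qquad a(q)=-\frac{\nabla_xH_0(x,q)}{\nabla_pH_0(x,q)\cdot q+J(q)}.$$
The function $a$ is uniformly bounded and Lipschitz on $\partial Z(x)$. Now $F(x+y,v+w)$ is the maximum over $q\in\partial Z(x)$ of
$$t(y,q)\,q\cdot(v+w)=q\cdot v+p\cdot w+(p\cdot v)\,a(p)\cdot y+O\big(|y|^2+|w|^2+|p-q|(|y|+|w|)\big).$$
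Taking $q=p$ gives the lower bound in (2.4). Inequality (7.2) absorbs the terms containing $|p-q|$ and gives the upper bound. If $y$ is not small, (2.4) follows from boundedness. ∎

### 7.2 The Hopf–Lax finite element scheme

Let $\Omega$ be a bounded polytopal domain with a simplicial triangulation of mesh size $h$. Assume that the diameter of each simplex is at most $\kappa$ times its smallest height. Let $\Gamma$ be the union of $\partial\Omega$ and any set of nodes, which serve as point sources.

The scheme of [BR] asks for a continuous piecewise affine $U$ that equals $g$ at the nodes in $\Gamma$ and satisfies, at the other nodes,
$$U(x)=\min_{y\in\partial\omega_x}\big(U(y)+F(x,x-y)\big).\tag{7.3}$$
Here $\omega_x$ is the union of the simplices containing $x$.

**Corollary 7.** If $F$ is of class $(s,m)$ and (2.1) holds, every solution of (7.3) satisfies
$$\|U-u\|_{L^\infty(\Omega)}\le C\,r(h).$$
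The constant depends only on $n,s,m,\lambda,M,\kappa$, $\operatorname{diam}\Omega$ and $\sup|g|$. The mesh need not be acute or quasi-uniform.

*Proof.* Let $X$ be the set of nodes, and $X^\circ=X\setminus\Gamma$. A point $y\in\partial\omega_x$ lies on the face opposite to $x$ of some simplex $S$. Thus $(\operatorname{diam}S)^2\le\kappa h|y-x|$.

Under the hypothesis of (S+), interpolation on that face gives
$$U(y)\le U(x)+p\cdot(y-x)+\kappa h\Lambda|y-x|.$$
By (7.3), $p\cdot(x-y)\le(1+\lambda\kappa h\Lambda)F(x,x-y)$. Every direction $x-y$ occurs, so (S+) holds with $\varepsilon=0$.

Under the hypothesis of (S−), the same computation at a minimizing $y$ gives $p\cdot(x-y)\ge(1-\lambda\kappa h\Lambda)F(x,x-y)$. This proves (S−).

We turn to (B). We have $U=u$ on $X\setminus X^\circ$. By (7.3), $U$ cannot attain its minimum in $X^\circ$, so $U\ge\min g$. Let $w(x)$ be the length of a shortest edge path from the node $x$ to a node $y\in\Gamma$. The piecewise affine interpolant of $w$ vanishes on $\Gamma$ and has gradient at most $n\kappa$. Hence $w\le n\kappa\operatorname{dist}(\cdot,\Gamma)$. Applying (7.3) along the path gives
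$$U(x)\le g(y)+\lambda w(x)\le u(x)+2\lambda w(x).$$
So (B) holds, and Theorem 1 bounds the nodal error. Since $u$ is Lipschitz, interpolation adds only $O(h)$. ∎

### 7.3 Finite differences and fast marching

Consider a scheme
$$\widehat H\Big(x,\Big(\frac{U(x)-U(y)}{|x-y|}\Big)_{y\in N(x)}\Big)=0,\qquad N(x)\subset\{y\in X:0<|y-x|\le h\}.$$
Assume that $\widehat H$ is nondecreasing in the difference quotients and $L$-Lipschitz in their maximum norm. Assume also that on a linear function with gradient $p$ it differs from $H(x,p)$ by at most $\eta$.

Under the hypothesis of (S+), each difference quotient of $U$ is at least that of the linear function minus $\Lambda h$. Hence $H(x,p)\le\eta+L\Lambda h$. The hypothesis of (S−) likewise gives $H(x,p)\ge-\eta-L\Lambda h$. By (2.3), conditions (S±) hold with $\varepsilon=\eta/c_0$. This covers the usual upwind, Godunov and Lax–Friedrichs schemes for Lipschitz Hamiltonians.

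**Corollary 8.** Let $\mathbb R^n\setminus\Gamma$ be bounded. Let $F=\nu(x)|v|$, where $\lambda^{-1}\le\nu\le\lambda$ and $\nu$ is bounded in $C^s$, $0<s\le2$. Assume (2.1). On $h\mathbb Z^n$, let $U$ solve the fast marching equations
$$\sum_{i=1}^n\max\big(0,\ U(x)-U(x-he_i),\ U(x)-U(x+he_i)\big)^2=h^2\nu(x)^2$$
at the nodes with $\operatorname{dist}(x,\Gamma)>\sqrt n\,h$. At the other nodes, let $U$ be the value of $g$ at a nearest point of $\Gamma$. Then
$$\sup|U-u|\le\begin{cases}Ch\log(1/h),&s=2,\\ Ch^{2s/(2+s)},&s<2.\end{cases}$$

*Proof.* After taking square roots and dividing by $h$, the scheme has the form above with $\eta=0$. As before, $U\ge\inf g$. At an interior node $x$ we have $U(x)\le U(y)+\lambda h$ for each neighbor $y$. Following a lattice path of length at most $C(h+\operatorname{dist}(x,\Gamma))$ to an initialized node gives (B). Theorem 1 applies. ∎

### 7.4 Evolution equations

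Consider
$$u_t+H(x,\nabla u)=0,\qquad u(0,\cdot)=u_0,$$
with $u_0$ bounded and Lipschitz. Assume that $H$ is uniformly bounded for bounded $p$ and that $H(x,p)-c_0|p|^2$ is convex in $p$. Assume also one of the following, uniformly for bounded $p$:

- $H$ is $s$-Hölder in $x$, with $0<s\le1$;
- $H\in C^2$ has bounded derivatives up to order two, in which case we put $s=2$.

By coercivity, the viscosity solution $u$ is Lipschitz.

On $h\mathbb Z^n$, with $\Delta t/h$ fixed, consider
$$U^0=u_0,\qquad U^{k+1}(x)=U^k(x)-\Delta t\,\widehat H\big(x,\nabla_hU^k(x)\big).$$
Here $\nabla_hU^k(x)$ is the array of forward difference quotients on a fixed finite stencil around $x$. We make the following assumptions for arrays with entries in $[-L-1,L+1]$:

- the update is monotone;
- $\widehat H$ is Lipschitz in the array, uniformly in $x$;
- $\widehat H=H(x,p)$ on the array of a linear function with gradient $p$.

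We also assume that the difference quotients of $U^k$ lie in $[-L,L]$ for $k\Delta t\le T$. This is automatic if $\widehat H$ is independent of $x$ and $u_0$ is $L$-Lipschitz, which is the setting of [CL].

**Corollary 9.** Under these assumptions,
$$\sup_{k\Delta t\le T}\ \sup_x|U^k(x)-u(k\Delta t,x)|\le\begin{cases}Ch\log(1/h),&s=2,\\ Ch^{2s/(2+s)},&s\le1.\end{cases}$$

*Proof.* We reduce to a static problem in $\mathbb R^{1+n}$, and may assume that $h$ is small. Choose $\mu$ so large that $|U^{k+1}-U^k|\le\mu\Delta t$, $|u_t|\le\mu$, and $H(x,p)\le\mu-1$ for $|p|\le\operatorname{Lip}u_0$. Put
$$\mathcal H(x;p_0,p)=|p_0|+H(x,p)-\mu.$$

**The metric.** Let $(p_0,p)$ and $(q_0,q)$ lie in the bounded set $\{\mathcal H(x;\cdot)\le0\}$. By uniform convexity, $\mathcal H\le-c|p-q|^2$ at their midpoint. The identity $|p_0+q_0|+|p_0-q_0|=2\max(|p_0|,|q_0|)$ gives a second bound there:
$$\mathcal H\le C|p-q|-\tfrac12|p_0-q_0|.$$
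Use the first bound if $|p_0-q_0|\le4C|p-q|$ and the second otherwise. This proves (7.1) for $\mathcal H$. By Lemma 6, the associated metric $\mathcal F$ is of class $(s,2)$.

**The static problem.** Fix a grid time $t_*\in(0,T]$. Let $\Gamma=\{0,2t_*\}\times\mathbb R^n$ and $g(t,x)=u_0(x)$. These data are compatible, because $\mathcal F(x;v_0,v)\ge(\operatorname{Lip}u_0)|v|$. Define
$$V(t,x)=V(2t_*-t,x)=U^k(x)+\mu t\qquad(t=k\Delta t\le t_*).$$
We claim that $V$ is a $(Ch,0)$-solution on the space-time grid in $[0,2t_*]\times\mathbb R^n$, with interior nodes those off $\Gamma$. Condition (B) follows from the Lipschitz bounds.

By symmetry it suffices to check (S±) at nodes with $0<t\le t_*$. Consider a quadratic test function with gradient $(p_0,p)$ and coefficient $\Lambda$. Testing at the nearest neighbors gives
$$|p_i|\le L+\Lambda h,\qquad|p_0|\le2\mu+\Lambda\Delta t.$$
Fix a small constant $c>0$. If $\Lambda h\ge c$, these bounds imply (S±) for large $K$. If $\Lambda h<c$, the difference quotients of the test function on the stencil lie in $[-L-1,L+1]$. Monotonicity and consistency for the step from $t-\Delta t$ to $t$ then give
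$$p_0+H(x,p)-\mu\le C\Lambda h\ \text{ in case (S+)},\qquad p_0+H(x,p)-\mu\ge-C\Lambda h\ \text{ in case (S−)}.$$

The second inequality implies $\mathcal H\ge-C\Lambda h$. In the first we may replace $p_0$ by $|p_0|$. For $t=t_*$ this follows from the reflection symmetry. For $t<t_*$ it follows from $V(t+\Delta t,x)\ge V(t,x)$, which forces $p_0\ge-\Lambda\Delta t$. By (2.3), the claim is proved. Theorem 1 shows that $V$ is within $Cr(h)$ of the static solution (2.2).

**Identification of the static solution.** Let $v=u+\mu t$ for $t\le t_*$, reflected about $t_*$. Viscosity inequalities remain valid for one-sided extrema at a terminal time [E, §10.2]. Since $v$ is nondecreasing in $t$ on $[0,t_*]$, the argument just given shows that $v$ is a viscosity solution of $\mathcal H=0$ in the open strip. Hence $v$ is an $(h',0)$-solution on the closed strip for every $h'\le1/2$, with a fixed constant. Letting $h'\to0$ in Theorem 1 identifies $v$ with (2.2). All constants are uniform in $t_*\le T$. ∎

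## 8. Scope

The upper bounds concern convex Hamiltonians and data compatible with the distance in $\mathbb R^n$. We do not treat state constraints, or data compatible only with the intrinsic distance of a domain that is not geodesically convex. The lower bounds are worst-case statements for static problems on lattices. They do not exclude faster convergence on meshes adapted to a given solution.
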